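\documentclass[preprint,12pt]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{assumS}{Assumption $S(\alpha)$}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\D}{\Delta_n}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\st}{\xrightarrow{\,st\,}}

\begin{document}

\begin{frontmatter}

\title{A short proof of the central limit theorem for discretized occupation time functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Altmeyer's central limit theorem describes the error of Riemann sums for $L^2$-Sobolev functions of a continuous It\^o semimartingale. A short and elementary proof is given. At each frequency, an exponentially fitted quadrature weight splits the error into a martingale, a bounded remainder and a term that is summed by parts. The resulting bound extends the theorem from smooth functions by density. The argument needs neither non-degeneracy of the volatility nor regularity of the drift, and it includes the critical Sobolev exponent.
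\end{abstract}

\begin{keyword}
occupation time \sep semimartingale \sep stable convergence \sep Sobolev spaces \sep exponential fitting

\MSC 60F05 \sep 60H05 \sep 65D32
\end{keyword}

\end{frontmatter}

\section{Introduction}

Let $(\Omega,\cF,(\cF_t)_{0\le t\le T},\PP)$ be a filtered probability space carrying a continuous It\^o semimartingale $X$ in $\R^d$, which is observed at the times $t_k=k\D$, $0\le k\le n$, with $\D=T/n$. The \emph{occupation time functional} of a function $f$ and its Riemann estimator are
\[
\Gamma_t(f)=\int_0^t f(X_r)\,dr,\qquad
\widehat\Gamma_{t,n}(f)=\D\sum_{k=0}^{\lfloor t/\D\rfloor-1}f(X_{t_k}).
\]
Bounds on their difference for irregular $f$ can be found in \cite{Alt21,KMN14}. Here we are interested in its limit distribution.

When $f(X)$ is an It\^o semimartingale, as it is for $f\in C^2(\R^d)$, the error converges stably at the rate $\D$, cf.\ \cite{JJM03} and \cite[Theorem 6.1.2]{JP12}. A recent extension for processes with jumps is given in \cite{Hir26}. Altmeyer \cite[Theorem 4]{Alt23} proved that the same limit appears for $f$ in the Sobolev space $H^s(\R^d)$, $s\ge1$, after shifting $X$ by an independent random variable with bounded density. He assumes that the volatility is non-degenerate and H\"older continuous in mean square of order $\alpha>\max(0,1-s/2)$, and that the drift has some H\"older regularity as well. His proof splits the error into three parts and finds the limit of each part for Sobolev functions. The hardest part is estimated on an auxiliary time grid, whose mesh depends on the frequency and may be finer or coarser than $\D$.

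This note gives a much shorter proof. Smooth functions are dense in $H^s(\R^d)$, so all that is needed beyond the smooth case is an $L^2(\PP)$ bound on the normalized error, uniformly in $n$. By Plancherel's theorem it suffices to obtain such a bound for $f(x)=e^{i\ip ux}$. If the volatility is frozen over one observation interval and the drift is ignored, then the conditional mean of $e^{i\ip u{X_r}}$ is an exponential function of time. We compare the Riemann sum with the two-point quadrature rule that integrates this exponential exactly. The errors of that rule are almost martingale differences, and the difference between the two rules almost telescopes. No second grid appears and no decay of characteristic functions is used. For this reason the volatility may degenerate, which confirms an expectation expressed in \cite{Alt23}, and the endpoint $\alpha=1-s/2$ is covered.

Several ingredients come from earlier work. The passage to exponentials by means of the independent shift is taken from \cite{Alt21,Alt23}. Freezing the coefficients inside a characteristic function is the one-step Euler approximation of \cite{FP10}, which \cite{Alt23} uses as well. The quadrature weight is the exponentially fitted weight of Liniger and Willoughby \cite{LW70} for stiff differential equations, and subtracting a telescoping term to obtain a martingale goes back to Gordin \cite{Gor69}. Extending a limit theorem from smooth functions by uniform bounds is a standard device; see \cite{DGL23} for its use with the Euler scheme. Our contribution is the decomposition \eqref{eq:decomposition} below and the estimate that it yields.

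Section~\ref{sec:smooth} recalls the smooth case and Section~\ref{sec:sobolev} states the results for Sobolev functions. Complete proofs, including one for the smooth case, are given in Section~\ref{sec:proofs}.

We close with some notation. The Euclidean norm of vectors and matrices is $|\cdot|$, and $\norm\cdot_2$ is the norm of $L^2(\PP)$. The relation $a\lesssim b$ means $a\le Cb$ with a constant that depends only on $T$, $d$, $s$ and the assumed bounds on the coefficients and on the density of the shift. Stable convergence $V_n\st V$, with $V$ defined on an extension of the probability space, means that $\E[Gh(V_n)]\to\E[Gh(V)]$ for all bounded $\cF$-measurable $G$ and all bounded Lipschitz functions $h$. It implies $g(U,V_n)\st g(U,V)$ for $\cF$-measurable $U$ and continuous $g$, cf.\ \cite[Section 2.2.1]{JP12}. Directly from the definition, $V_n\st V$ holds whenever there are random variables with $V_n^j\st V^j$ for every $j$ and
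\begin{equation}\label{eq:approx}
\lim_{j\to\infty}\Big(\limsup_{n\to\infty}\E\big[|V_n-V_n^j|\wedge1\big]+\E\big[|V-V^j|\wedge1\big]\Big)=0.
\end{equation}

\section{Central limit theorem for smooth $f$}\label{sec:smooth}

Throughout, the process has the form
\begin{equation}\label{eq:X}
X_t=X_0+\int_0^t b_r\,dr+\int_0^t\sigma_r\,dW_r,\qquad 0\le t\le T.
\end{equation}
Here $W$ is a $d$-dimensional $(\cF_t)$-Brownian motion, $X_0$ is $\cF_0$-measurable, the drift $b$ is progressively measurable and locally bounded, and the $\R^{d\times d}$-valued volatility $\sigma$ is adapted and c\`adl\`ag. Fix $t\in[0,T]$ and put $m=\lfloor t/\D\rfloor$. The normalized error and its limit are denoted by
\begin{align*}
S_n(f)&=\D^{-1}\big(\Gamma_{t_m}(f)-\widehat\Gamma_{t,n}(f)\big)
=\sum_{k=0}^{m-1}\int_0^1\big(f(X_{t_k+\theta\D})-f(X_{t_k})\big)\,d\theta,\\
L(f)&=\frac{f(X_t)-f(X_0)}2+\frac1{\sqrt{12}}\int_0^t\ip{\nabla f(X_r)}{\sigma_r\,d\widetilde W_r},
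\end{align*}
where $\widetilde W$ is a $d$-dimensional Brownian motion on an extension of the probability space, independent of $\cF$. We need only the following special case of \cite[Theorem 6.1.2]{JP12}.

\begin{prop}\label{prop:smooth}
If $b$ and $\sigma$ are bounded and $f\in C_c^\infty(\R^d)$, then $S_n(f)\st L(f)$.
\end{prop}

\section{Central limit theorems for $f\in H^s(\R^d)$}\label{sec:sobolev}

Write $\hat f(u)=\int f(x)e^{-i\ip ux}dx$ for the Fourier transform, extended to $L^2(\R^d)$ as usual. The space $H^s(\R^d)$ consists of all $f\in L^2(\R^d)$ with
\[
\norm f_{H^s}^2=\int_{\R^d}|\hat f(u)|^2(1+|u|^2)^s\,du<\infty,
\]
and $f\in H^s_{loc}(\R^d)$ means that $\chi f\in H^s(\R^d)$ for every $\chi\in C_c^\infty(\R^d)$.

Let $\xi$ be an $\R^d$-valued random variable on $(\Omega,\cF,\PP)$ that is independent of $\cF_T$ and has a bounded Lebesgue density. Set $f_x=f(\cdot+x)$. By independence, the density of $X_r+\xi$ has the same bound as that of $\xi$, so
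\begin{equation}\label{eq:density}
\norm{g(X_r+\xi)}_2\lesssim\norm g_{L^2(\R^d)},\qquad 0\le r\le T,\quad g\in L^2(\R^d).
\end{equation}
As the paths of $X$ are bounded, it follows that $S_n(f_\xi)$ and $L(f_\xi)$ are well defined for $f\in H^1_{loc}(\R^d)$. Up to null sets, they do not depend on the Borel versions chosen for $f$ and $\nabla f$.

Our only regularity condition concerns the volatility. Let $0\le\alpha\le1$.

\begin{assumS}
There are stopping times $\tau_R\uparrow\infty$ and constants $C_R<\infty$, $R\ge1$, such that
\[
\E\big[|\sigma_{r\wedge\tau_R}-\sigma_{v\wedge\tau_R}|^2\big]\le C_R|r-v|^{2\alpha},\qquad 0\le v,r\le T.
\]
\end{assumS}

The main result reads as follows.

\begin{thm}\label{thm:main}
Let $s\ge1$ and $f\in H^s_{loc}(\R^d)$. If $s<2$, suppose that Assumption $S(\alpha)$ holds with $\alpha\ge1-s/2$. Then, for every $0\le t\le T$ and as $n\to\infty$,
\begin{align*}
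&\D^{-1}\Big(\Gamma_{\D\lfloor t/\D\rfloor}\big(f(\cdot+\xi)\big)-\widehat\Gamma_{t,n}\big(f(\cdot+\xi)\big)\Big)\\
&\qquad\st\frac{f(X_t+\xi)-f(X_0+\xi)}2+\frac1{\sqrt{12}}\int_0^t\ip{\nabla f(X_r+\xi)}{\sigma_r\,d\widetilde W_r}.
\end{align*}
\end{thm}

\begin{rem}[Comparison with \cite{Alt23}]
Theorem 4 of \cite{Alt23} has the same conclusion and is contained in Theorem~\ref{thm:main}. It assumes $S(\alpha)$, with a supremum inside the expectation, for some $\alpha>\max(0,1-s/2)$. It also assumes the analogous condition on $b$ with an exponent $\beta>0$, that $\sup_r|(\sigma_r\sigma_r^\top)^{-1}|<\infty$ almost surely, and that $\xi$ is bounded if $f$ is only locally in $H^s(\R^d)$.
\end{rem}

\begin{rem}[The endpoint $s=1$]
If $\sigma$ is a continuous It\^o semimartingale with locally bounded coefficients, or if $\sigma_r=a(X_r)$ for a locally Lipschitz function $a$, then $S(1/2)$ holds. In these cases the theorem applies to every $f\in H^1_{loc}(\R^d)$, even if $\sigma$ vanishes at some times.
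\end{rem}

For deterministic volatility, the H\"older condition can be dropped.

\begin{thm}\label{thm:det}
If $\sigma$ is deterministic, then the conclusion of Theorem~\ref{thm:main} holds for all $f\in H^1_{loc}(\R^d)$.
\end{thm}

Suppose that $b$ is deterministic as well and that $X_0$ has a bounded density. Applying this to $X-X_0$ and $\xi=X_0$, with the filtration generated by $W$, gives \cite[Theorem 7]{Alt23} without its non-degeneracy condition.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition \ref{prop:smooth}}

Let $\varphi_n(r)=\frac12+\lfloor r/\D\rfloor-r/\D$. This function is bounded by $1/2$ and has period $\D$, mean zero and mean square $1/12$. Approximation by step functions therefore shows that
\begin{equation}\label{eq:sawtooth}
\int_0^T\varphi_n g\,dr\to0,\qquad\int_0^T\varphi_n^2g\,dr\to\frac1{12}\int_0^Tg\,dr,\qquad g\in L^1([0,T]).
\end{equation}
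The next lemma is a simple form of a result of Rootz\'en \cite{Roo80}.

\begin{lem}\label{lem:osc}
If $H$ is a bounded progressively measurable process in $\R^d$, then
\[
\int_0^t\varphi_n(r)\ip{H_r}{dW_r}\st\frac1{\sqrt{12}}\int_0^t\ip{H_r}{d\widetilde W_r}.
\]
\end{lem}

\begin{proof}
Put $W^n=\sqrt{12}\int_0^\cdot\varphi_n\,dW$. The process $(W,W^n)$ is centered Gaussian, and by \eqref{eq:sawtooth} its covariances converge to those of $(W,\widetilde W)$. Let $V_n$ and $V$ be the vectors of values of $W^n$ and $\widetilde W$ at finitely many fixed times, and let $h$ be bounded and Lipschitz. Then $\E[Gh(V_n)]\to\E[Gh(V)]$ if $G$ is a bounded continuous function of finitely many values of $W$. This extends to all bounded $\sigma(W)$-measurable $G$ by approximation in $L^1(\PP)$, and to all bounded $\cF$-measurable $G$ by conditioning on $W$. Hence $V_n\st V$, which proves the claim for adapted step processes $H$ with deterministic partitions. These are dense among the progressively measurable processes in $L^2(\PP\otimes dr)$, so the general case follows from It\^o's isometry and \eqref{eq:approx}.
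\end{proof}

By It\^o's formula, $U=f(X)$ satisfies $dU_r=a_r\,dr+\ip{H_r}{dW_r}$, where $a$ and $H=\sigma^\top\nabla f(X)$ are bounded. Integration by parts on each interval $[t_k,t_{k+1}]$ gives
\begin{equation}\label{eq:parts}
S_n(f)=\sum_{k=0}^{m-1}\int_{t_k}^{t_{k+1}}\frac{t_{k+1}-r}{\D}\,dU_r=\int_0^{t_m}\Big(\frac12+\varphi_n(r)\Big)\,dU_r.
\end{equation}
Replacing $t_m$ by $t$ changes the last integral by $O(\D^{1/2})$ in $L^2(\PP)$, and $\int_0^t\varphi_na\,dr\to0$ pathwise by \eqref{eq:sawtooth}. Thus
\[
S_n(f)=\frac{U_t-U_0}2+\int_0^t\varphi_n(r)\ip{H_r}{dW_r}+o_\PP(1),
\]
and Lemma~\ref{lem:osc} finishes the proof. \qed

\subsection{Proof of Theorem \ref{thm:main}}

\subsubsection{Localization}\label{sec:loc}

Since $H^s_{loc}(\R^d)\subset H^2_{loc}(\R^d)$ for $s>2$, we may assume $1\le s\le2$. If $s=2$, put $\tau_R=\infty$. Let $\pi_R$ be the nearest-point projection of vectors or matrices onto the ball of radius $R$, which is $1$-Lipschitz. Define $X^R$ by \eqref{eq:X} with the coefficients $\pi_R(b_r)$ and $\pi_R(\sigma_{r\wedge\tau_R})$. Let $f^R=\chi_Rf$, where $\chi_R\in C_c^\infty(\R^d)$ equals one on the ball of radius $R+1$. The event
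\[
\{\tau_R>T\}\cap\big\{|b_r|+|\sigma_r|+|X_r+\xi|\le R\text{ for almost every }r\le T\big\}
\]
has probability tending to one as $R\to\infty$. Almost surely on this event, $X^R=X$ on $[0,T]$, and $S_n(f_\xi)$ and $L(f_\xi)$ do not change when $(X,f)$ is replaced by $(X^R,f^R)$. By \eqref{eq:approx} it is therefore enough to prove the theorem when $f\in H^s(\R^d)$ and, for some constant $K$ and all $0\le v,r\le T$,
\begin{equation}\label{eq:loc}
|b_r|+|\sigma_r|\le K,\qquad\norm{\sigma_r-\sigma_v}_2\le K|r-v|^{1-s/2}.
\end{equation}

\subsubsection{Reduction to exponentials}\label{sec:reduction}

Let $e_u(x)=e^{i\ip ux}$. The theorem rests on the following estimate, which is proved in Sections \ref{sec:approx} and \ref{sec:decomposition}.

\begin{prop}\label{prop:key}
Let $1\le s\le2$ and assume \eqref{eq:loc}. Then
\[
\norm{S_n(e_u)}_2\lesssim1+|u|^s,\qquad n\ge1,\quad u\in\R^d.
\]
\end{prop}

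For fixed $\omega$, the function $x\mapsto S_n(f_x)$ is an integral of the translates $f(X_r+\cdot)$ against a finite signed measure in $r$. It thus belongs to $L^2(\R^d)$ and has the Fourier transform $\hat f(u)S_n(e_u)$. Since $\xi$ is independent of $X$ and has a bounded density, Plancherel's theorem and Proposition~\ref{prop:key} give
\[
\norm{S_n(f_\xi)}_2^2\lesssim\E\int_{\R^d}|S_n(f_x)|^2dx
=(2\pi)^{-d}\int_{\R^d}|\hat f(u)|^2\norm{S_n(e_u)}_2^2\,du\lesssim\norm f_{H^s}^2.
\]
By \eqref{eq:density} and It\^o's isometry, also $\norm{L(f_\xi)}_2\lesssim\norm f_{H^1}\le\norm f_{H^s}$. Choose $f^j\in C_c^\infty(\R^d)$ with $f^j\to f$ in $H^s(\R^d)$. By linearity,
\[
\sup_n\norm{S_n(f_\xi)-S_n(f^j_\xi)}_2+\norm{L(f_\xi)-L(f^j_\xi)}_2\lesssim\norm{f-f^j}_{H^s}\to0.
\]
In the filtration $(\cF_r\vee\sigma(\xi))_r$ the process $W$ is still a Brownian motion, and $X+\xi$ has the form \eqref{eq:X}. Proposition~\ref{prop:smooth}, applied to $X+\xi$, shows that $S_n(f^j_\xi)\st L(f^j_\xi)$ for each $j$. The theorem now follows from \eqref{eq:approx}.

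\subsubsection{Approximation results}\label{sec:approx}

Define the weight function
\begin{equation}\label{eq:w}
w(x)=\int_0^1\frac{1-e^{-\theta x}}{1-e^{-x}}\,d\theta=\frac1{1-e^{-x}}-\frac1x,\qquad x>0.
\end{equation}
It takes values in $[0,1]$ and extends smoothly to $x=0$ with $w(0)=1/2$. For all $x\ge0$,
\begin{equation}\label{eq:fit}
\int_0^1(e^{-\theta x}-1)\,d\theta=w(x)(e^{-x}-1).
\end{equation}
Fix $u\in\R^d$, write $\E_k=\E[\,\cdot\,|\cF_{t_k}]$ and set
\[
Z_r=e^{i\ip u{X_r}},\qquad x_k=\frac{\D}2|\sigma_{t_k}^\top u|^2,\qquad w_k=w(x_k).
\]
The error made by freezing the volatility and ignoring the drift is
\[
R_k(\theta)=\E_k[Z_{t_k+\theta\D}]-e^{-\theta x_k}Z_{t_k},\qquad 0\le\theta\le1.
\]

\begin{lem}\label{lem:step}
Under \eqref{eq:loc}, for $0\le k<n$ and $0\le\theta\le1$,
\begin{enumerate}
\item[(i)] $\norm{Z_{t_k+\theta\D}-Z_{t_k}}_2\lesssim|u|\D^{1/2}$,
\item[(ii)] $\norm{R_k(\theta)}_2\lesssim(|u|+|u|^s)\D$,
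\item[(iii)] $\norm{w_{k+1}-w_k}_2\lesssim|u|^s\D$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $r=t_k+\theta\D$ and $\delta=|u|\D^{1/2}$, and note that $\delta^s\D^{1-s/2}=|u|^s\D$.

(i). Use $|Z_r-Z_{t_k}|\le|u||X_r-X_{t_k}|$ and It\^o's isometry.

(ii). Put
\[
A=\ip u{\sigma_{t_k}(W_r-W_{t_k})},\qquad B=\int_{t_k}^r\ip u{\sigma_v\,dW_v}.
\]
Then $\E_k[A]=\E_k[B]=0$, and It\^o's isometry and \eqref{eq:loc} yield
\[
\E_k[(|A|+|B|)^2]\lesssim\delta^2,\qquad\norm{B-A}_2\lesssim\delta\D^{1-s/2}.
\]
Given $\cF_{t_k}$, the law of $A$ is $N(0,2\theta x_k)$, so $\E_k[e^{iA}]=e^{-\theta x_k}$. Moreover, $|Z_r-Z_{t_k}e^{iB}|\le K|u|\D$, because the drift is bounded. Hence
\[
|R_k(\theta)|\le K|u|\D+\big|\E_k[e^{iB}-e^{iA}-i(B-A)]\big|.
\]
Since $0\le s-1\le1$, we have $|e^{iy}-1|\le\min(2,|y|)\le2|y|^{s-1}$, and so
\[
|e^{iB}-e^{iA}-i(B-A)|=\Big|\int_A^B(e^{iy}-1)\,dy\Big|\le2|B-A|\,(|A|+|B|)^{s-1}.
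\]
The conditional Cauchy--Schwarz and Jensen inequalities now show that
\[
|R_k(\theta)|\lesssim|u|\D+\delta^{s-1}\,\E_k[|B-A|^2]^{1/2}.
\]
The last term has $L^2(\PP)$ norm $\delta^{s-1}\norm{B-A}_2\lesssim\delta^s\D^{1-s/2}=|u|^s\D$.

(iii). The derivative $w'(x)=x^{-2}-e^{-x}(1-e^{-x})^{-2}$ is bounded near zero and is $O(x^{-2})$ at infinity. Consequently,
\[
\Big|\frac d{dy}w(y^2)\Big|\lesssim\min(y,1)\le y^{s-1},\qquad y>0.
\]
The variables $y_k=\sqrt{x_k}$ satisfy $y_k\le K\delta$ and $|y_{k+1}-y_k|\le\delta|\sigma_{t_{k+1}}-\sigma_{t_k}|$. The mean value theorem gives $|w_{k+1}-w_k|\lesssim\delta^s|\sigma_{t_{k+1}}-\sigma_{t_k}|$, and the claim follows from \eqref{eq:loc}.
\end{proof}

\subsubsection{The main decomposition}\label{sec:decomposition}

\begin{proof}[Proof of Proposition \ref{prop:key}]
The normalized error of the fitted quadrature rule on $[t_k,t_{k+1}]$ is
\[
\eta_k=\int_0^1(Z_{t_k+\theta\D}-Z_{t_k})\,d\theta-w_k(Z_{t_{k+1}}-Z_{t_k}).
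\]
In terms of these errors,
\begin{equation}\label{eq:decomposition}
S_n(e_u)=\sum_{k=0}^{m-1}(\eta_k-\E_k[\eta_k])+\sum_{k=0}^{m-1}\E_k[\eta_k]+\sum_{k=0}^{m-1}w_k(Z_{t_{k+1}}-Z_{t_k}).
\end{equation}
We bound the three sums in turn, using $m\D\le T$ and $0\le w_k\le1$.

The first sum consists of martingale differences. By orthogonality and Lemma~\ref{lem:step}(i), its squared $L^2(\PP)$ norm is at most $\sum_k\norm{\eta_k}_2^2\lesssim|u|^2$.

In the second sum, $w_k$ is $\cF_{t_k}$-measurable, and the exponential terms cancel by \eqref{eq:fit}. This leaves
\[
\E_k[\eta_k]=\int_0^1R_k(\theta)\,d\theta-w_kR_k(1).
\]
By Lemma~\ref{lem:step}(ii) and the triangle inequality, the sum has norm $\lesssim|u|+|u|^s$.

Summation by parts turns the third sum into
\[
w_mZ_{t_m}-w_0Z_0-\sum_{k=0}^{m-1}(w_{k+1}-w_k)Z_{t_{k+1}}.
\]
As $|Z_r|=1$, Lemma~\ref{lem:step}(iii) shows that its norm is $\lesssim1+|u|^s$. Since $|u|\le1+|u|^s$, this proves the proposition, and with it Theorem~\ref{thm:main}.
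\end{proof}

\subsection{Proof of Theorem \ref{thm:det}}

A deterministic c\`adl\`ag function $\sigma$ is bounded on $[0,T]$. Truncating only $b$ and $f$ in Section~\ref{sec:loc}, we may assume that $b$ is bounded and that $f\in H^1(\R^d)$. By the argument of Section~\ref{sec:reduction}, it remains to show $\norm{S_n(e_u)}_2\lesssim1+|u|$.

Let $q_r=\frac12|\sigma_r^\top u|^2$ and $\kappa_r=\frac12+\varphi_n(r)\in[0,1]$. The deterministic function
\[
\psi_r=\int_r^{t_m}\kappa_vq_v\exp\Big(-\int_r^vq_z\,dz\Big)dv,\qquad0\le r\le t_m,
\]
takes values in $[0,1]$, vanishes at $t_m$ and solves $\psi'=q(\psi-\kappa)$ almost everywhere. It\^o's formula gives $dZ_r=iZ_r\ip u{dX_r}-q_rZ_r\,dr$, and therefore
\[
\kappa_r\,dZ_r-d(\psi_rZ_r)=i(\kappa_r-\psi_r)Z_r\ip u{dX_r}.
\]
Integrating and using \eqref{eq:parts} with $U=Z$, we obtain
\[
S_n(e_u)=-\psi_0Z_0+i\int_0^{t_m}(\kappa_r-\psi_r)Z_r\ip u{dX_r}.
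\]
The required bound follows from It\^o's isometry. \qed

\end{document}
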